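\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\lk}{lk}
\newcommand{\F}{\mathbb{F}_7}

\title{A uniform proof that splitting spheres for $S^2$--links are not unique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin, Xie and Zhang proved that every split link of two $2$-spheres in $S^4$ has infinitely many smooth splitting $3$-spheres that are distinct up to topological isotopy. We give a proof that treats all links alike and uses only classical algebraic topology. The spheres are distinguished by a cup product in a configuration space of a cyclic branched cover. The argument needs neither Freedman's unknotting theorem nor the Budney--Gabai theorem on homeomorphisms of $S^1\times D^3$.
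\end{abstract}

\maketitle

\section{Introduction}

A split link of two knots in $S^3$ determines its splitting sphere up to isotopy. Hughes--Kim--Miller \cite{HKM} discovered that some surface links in $S^4$ do not. Tatsuoka \cite{Tat} found infinitely many smooth isotopy classes of splitting spheres for the unlink of two $2$-spheres, and Kim--Nahm--Tatsuoka gave a second proof \cite{KNTa} and further examples \cite{KNTb}. For sphere links, the general result is due to Lin, Xie and Zhang.

\begin{Theorem}[\cite{LXZ}]
\label{thm_main}
Let $L$ and $R$ be disjoint smooth $2$-spheres in $S^4$ that are separated by a smoothly embedded $3$-sphere. Then they are separated by smoothly embedded $3$-spheres $\Sigma_i$, $i\in\mathbb{N}$, no two of which are related by a topological ambient isotopy of $S^4$ fixing a neighborhood of $L\cup R$.
\end{Theorem}

The proof in \cite{LXZ} has two cases, with different spheres and different obstructions. When both components are topologically unknotted, it rests on the Budney--Gabai theorem on homeomorphisms of $S^1\times D^3$ \cite{BG25}, the annulus theorem, and the uniqueness of topological tubular neighborhoods. Otherwise it is a calculation in $\pi_3$, which applies because of Freedman's unknotting theorem, Swarup's unknotting criterion, and Dunwoody's accessibility theorem.

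In this paper, we prove Theorem \ref{thm_main} with one construction and one obstruction, and use none of those results. Apart from textbook topology, we need only the definition of the barbell diffeomorphism and its effect on homology, recalled in \eqref{eqn_barbell}.

Call $(Y,\nu)$ \emph{admissible} if $Y$ is a closed oriented smooth $4$-manifold with the $\F$-homology of $S^4$, and $\nu\subset Y$ is a smoothly embedded copy of $S^2\times D^2$. Homeomorphisms and isotopies of $(Y,\nu)$ are required to fix $\nu$ pointwise. In Definition \ref{defn_essential}, we call a homeomorphism of $(Y,\nu)$ \emph{essential} if a certain cup product is nonzero. Being cohomological, this notion does not notice the collapse of a homology ball.

\begin{Proposition}
\label{prop_formal}
Let $h$ be a homeomorphism of an admissible pair $(Y,\nu)$.
\begin{enumerate}
\item Whether $h$ is essential depends only on its topological isotopy class, and the identity is not essential.
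\item Suppose $A\subset Y\setminus\nu$ is a compact $4$-dimensional submanifold bounded by a smooth $3$-sphere, and $h(A)=A$. Then $h$ is essential if and only if the induced homeomorphism of $(Y/A,\nu)$ is essential.
\end{enumerate}
\end{Proposition}

The spheres $\Sigma_i$ are the images of the given sphere under the powers of the following map. Let $Y^\dagger$ be the $7$-fold cyclic cover of $S^4$ branched along $L$.

\begin{Proposition}
\label{prop_example}
There is a diffeomorphism $f$ of $S^4$, equal to the identity near $L\cup R$, such that the following hold for every sufficiently thin tubular neighborhood $\nu$ of $R$ and every lift $\nu^\dagger\subset Y^\dagger$ of $\nu$.
\begin{enumerate}
\item $f$ lifts to a diffeomorphism $f^\dagger$ of $(Y^\dagger,\nu^\dagger)$ that is topologically isotopic to the identity.
\item For every $k\neq0$, the map $f^k$ is an essential homeomorphism of $(S^4,\nu)$.
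\end{enumerate}
\end{Proposition}

Section \ref{sec_obstruction} proves Proposition \ref{prop_formal} and deduces Theorem \ref{thm_main} from the two propositions. Parts (1) and (2) of Proposition \ref{prop_example} are proved in Sections \ref{sec_construction} and \ref{sec_computation}. The number $7$ is chosen because $\{0,2,3\}$ is not a translate of its negative in $\mathbb{Z}/7$.

\begin{remark}
Several of the ideas are borrowed. Comparing a diffeomorphism with its lift to a cover that unwinds one component is Tatsuoka's strategy \cite{Tat}, also followed in \cite{LXZ}. Barbells, and the use of orbits of deck transformations to detect homeomorphisms, are due to Budney--Gabai \cite{BG19,BG25}. The map $f$ and the integral in Section \ref{sec_computation} are modeled on Watanabe's theta-graph surgery and his twisted version \cite{Wat} of Kontsevich's invariant \cite{Kon}. We evaluate the integral by the method of Kuperberg--Thurston \cite{KT} and Lescop \cite{Les}. Kontsevich's classes were recast in topological terms by Chen \cite{Che} and Lin--Xie \cite{LX}. What is added here is a cup product obstruction that is defined for homeomorphisms and for every $2$-knot, and is unchanged by collapsing. We do not reprove the criterion for general connected sums that is also contained in \cite{LXZ}.
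\end{remark}

\section{The obstruction}
\label{sec_obstruction}

This section defines essential homeomorphisms and proves Proposition \ref{prop_formal}. Coefficients are real unless stated otherwise. We write $\mathring Z$ for the interior of a manifold $Z$, and $\Conf_n(Z)$ for the space of ordered $n$-tuples of distinct points. The mapping torus of $h:Z\to Z$ is $Z_h=Z\times[0,1]/(z,1)\sim(h(z),0)$, with second coordinate $t$.

Let $(Y,\nu)$ be admissible. Then $Y\setminus\mathring\nu$ has the $\F$-homology of a meridian circle, so there is a $7$-fold cyclic cover $M\to Y$ branched along the core of $\nu$. We denote the preimage of $\nu$ again by $\nu\cong S^2\times D^2$, and put $E=M\setminus\mathring\nu$. The module $\F[\mathbb{Z}/7]\cong\F[x]/(x-1)^7$ has a filtration with trivial quotients. Hence $E$ also has the $\F$-homology of its meridian, and $M$ is an $\F$-homology sphere. The same statements follow with real coefficients.

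Let $\tau$ be the deck transformation that rotates $\nu$ through $2\pi/7$. On $\nu$, write $\tau^s$ for the rotation through $2\pi s/7$. Remove from $M$ a small $\tau$-invariant open ball in $\mathring\nu$. The result is a compact acyclic manifold $V$, and $\nu\cap V$ is simply connected. Put
\[
C=\Conf_3(\mathring V),\qquad D=\partial(E\times[0,1]).
\]
Thus $D$ is the double of $E$, and has the homology of $S^1\times S^3$. We regard $D$ as a subspace of $C$ by the embedding
\[
(x,s)\longmapsto(\tau^sx,\ \tau^2x,\ \tau^3x).
\]
This makes sense because at each point of $D$ either $s\in\{0,1\}$ or $x\in\nu$. A meridian in $\partial E\times\{0\}$ bounds a singular disk $\delta$ in the simply connected space $\Conf_3(\nu\cap\mathring V)$. The removed ball and the disk $\delta$ are chosen once and for all, using the model $S^2\times D^2$.

\begin{Lemma}
\label{lem_conf}
If $U\subset\mathring V$ is an open ball, then $\Conf_n(U)\to\Conf_n(\mathring V)$ is an isomorphism on homology.
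\end{Lemma}

\begin{proof}
Consider the bundles $\Conf_{n+1}\to\Conf_n$ for $U$ and for $\mathring V$. In both, the reduced homology of the fiber has a basis of small $3$-spheres about the $n$ punctures, and the monodromy fixes this basis. Compare the Serre spectral sequences and use induction on $n$.
\end{proof}

In particular $H^q(C)=0$ for $q\neq0,3,6$, and $H_2(C,D)\cong H_1(D)$ is spanned by $\delta$.

A homeomorphism $h$ of $(Y,\nu)$ has a unique lift to $M$ that fixes $\nu$, and this lift commutes with $\tau$. It therefore acts on the pair $(C,D)$, fixing $\delta$ pointwise. Denote the pair of mapping tori by $(C_h,D_h)$. The solid torus $\delta\times S^1$ is a relative $3$-cycle in it.

\begin{Definition}
\label{defn_essential}
We call $h$ \emph{essential} if there are classes $u\in H^3(C_h,D_h)$ and $v\in H^3(C_h)$ such that $u$ vanishes on $\delta\times S^1$, and $u\cup v$ is a nonzero element of the kernel of $H^6(C_h,D_h)\to H^6(C_h)$.
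\end{Definition}

\begin{proof}[Proof of Proposition \ref{prop_formal}]
(1) An isotopy lifts to $M$ and gives a homeomorphism between the pairs of mapping tori that preserves $\delta\times S^1$. Suppose $h$ is the identity. By the K\"unneth formula, $u$ is pulled back from $(C,D)$ because it vanishes on $\delta\times S^1$, and $v$ is pulled back from $C$ because $H^2(C)=0$. So $u\cup v$ comes from $H^6(C,D)$. This group injects into $H^6(C)\subset H^6(C\times S^1)$, since $H^5(D)=0$.

(2) By Mayer--Vietoris, $A$ is acyclic over $\F$, and hence over $\mathbb{R}$. The space $Y/A$ is obtained by replacing $A$ with a $4$-ball, so $(Y/A,\nu)$ is admissible. We mark the spaces associated with it by a bar. The preimage of $A$ in $M$ consists of seven copies of $A$, and collapsing each to a point gives $M\to\bar M$. Let $C'\subset C$ be the preimage of $\bar C$ under $M^3\to\bar M^3$. We obtain $h$-equivariant maps
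\[
(C,D)\longleftarrow(C',D)\longrightarrow(\bar C,\bar D).
\]
The maps $C'\to\bar C$ and $D\to\bar D$ are proper surjections of manifolds whose fibers are products of points and copies of $A$. As the fibers are acyclic, both maps are homology isomorphisms by the Vietoris--Begle theorem \cite[Theorem 6.9.15]{Spa}. For a ball $U\subset\nu\cap\mathring V$, the subspace $\Conf_3(U)\subset C'$ maps to both $C$ and $\bar C$ by homology isomorphisms, by Lemma \ref{lem_conf}. So $C'\to C$ is a homology isomorphism too. By the Wang sequence, the displayed maps induce cohomology isomorphisms of mapping tori. These respect cup products and $\delta\times S^1$.
\end{proof}

We can now deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm_main}, assuming Proposition \ref{prop_example}]
Let $\Sigma$ be the given $3$-sphere. It cuts $S^4$ into homology balls $A\supset L$ and $A'\supset R$. The spheres $\Sigma_i=f^i(\Sigma)$ are smooth and separate $L$ from $R$. Suppose an isotopy as in the theorem carries $\Sigma_i$ to $\Sigma_j$, where $k=i-j\neq0$. Then $f^k$ is isotopic, relative to a neighborhood of $L\cup R$, to a homeomorphism $h$ that preserves $\Sigma$, and hence preserves $A$ and $A'$. Choose a thin $\nu\subset\mathring A'$ that is fixed throughout this isotopy.

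As we saw above, $Y^\dagger$ is an $\F$-homology sphere. The preimage of $A'$ in $Y^\dagger$ consists of seven copies of $A'$. Choose one, let $\nu^\dagger$ be the lift of $\nu$ inside it, and let $A^\dagger$ be the closure of the complement of that copy. Lift the isotopy to an isotopy of $(Y^\dagger,\nu^\dagger)$ from $(f^\dagger)^k$ to a lift $h^\dagger$ of $h$. Then $h^\dagger$ preserves the chosen copy of $A'$ and agrees there with $h$. So $h^\dagger$ and $h$ induce the same homeomorphism of
\[
Y^\dagger/A^\dagger=A'/\Sigma=S^4/A.
\]
By Proposition \ref{prop_formal}, $(f^\dagger)^k$ is essential if and only if $f^k$ is. This contradicts Proposition \ref{prop_example}.
\end{proof}

\section{The construction}
\label{sec_construction}

This section constructs $f$ and proves Proposition \ref{prop_example}(1).

Let $X=S^4\setminus(L\cup R)$. In a closed ball $O\subset X$, take an oriented unlink of $2$-spheres $S,S'$, and join them by an arc $\alpha$. Use the midpoint of $\alpha$ as base point, and let $m,m'\subset O$ be meridians of $S,S'$. Choose loops $\gamma,\gamma'$ in $X\setminus(S\cup S')$ with
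\[
\lk(\gamma,R)=2,\qquad \lk(\gamma',R)=3,\qquad \lk(\gamma,L)=1.
\]
Here the sign of linking with $R$ is fixed so that a loop with linking number $j$ lifts to a path in $M$ from $x$ to $\tau^jx$. Let $c$ be an embedded loop, meeting $S\cup\alpha\cup S'$ only at the base point, that represents the commutator
\begin{equation}
\label{eqn_commutator}
[\,\gamma m\gamma^{-1},\ \gamma'm'\gamma'^{-1}\,]\in\pi_1\bigl(X\setminus(S\cup S')\bigr).
\end{equation}
Let $N\subset X$ be a thin regular neighborhood of $S\cup\alpha\cup S'\cup c$. We always take $\nu$ disjoint from $L\cup O\cup N$. Since $c$ is a commutator, $N$ lifts to seven disjoint copies in each of our branched covers.

Suppose $g$ is a diffeomorphism of $N$ that is the identity near $\partial N$. Its \emph{variation} is the map $H_*(N,\partial N)\to H_*(N)$ given by $[z]\mapsto[g(z)-z]$. Its \emph{open book} is the closed oriented $5$-manifold obtained from $N_g$ by collapsing each circle $\{x\}\times S^1$ with $x\in\partial N$.

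\begin{Lemma}
\label{lem_model}
There is a diffeomorphism $f$ of $N$, equal to the identity near $\partial N$, such that for every $k$ the following hold.
\begin{enumerate}
\item The variation of $f^k$ is zero, and its open book $\hat N$ satisfies $H_q(\hat N)\cong H_q(N)$ for $q\le2$.
\item If $\lambda\in H^1(\hat N)$ and $\sigma,\sigma'\in H^2(\hat N)$ are dual to the bases $c$ and $S,S'$, then $\int_{\hat N}\lambda\sigma\sigma'=\pm k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A regular neighborhood $B$ of $S\cup\alpha\cup S'$ is diffeomorphic to the exterior of two arcs in $D^4$. Spinning one arc around the other gives the \emph{barbell diffeomorphism} $b$ of $B$, which is the identity near $\partial B$. It tubes the normal disk of each sphere to the other sphere. Thus, wherever $B$ is embedded, a $2$-chain $z$ with boundary outside $\mathring B$ satisfies
\begin{equation}
\label{eqn_barbell}
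[b(z)-z]=(z\cdot S)[S']-(z\cdot S')[S];
\end{equation}
see \cite[Section 5]{BG19} and \cite[Section 2]{KNTb}.

Let $b_0$ be this diffeomorphism. Let $b_1$ be the one obtained by using, instead of $\alpha$, an arc in $N$ that makes a detour once around $c$. Put $f=b_1b_0^{-1}$. The spheres have zero intersection numbers with themselves and each other, so the right side of \eqref{eqn_barbell} is additive under composition, both in $N$ and in its covers. Hence $f^k$ has zero variation in degree $2$. In other degrees the source or the target is zero. The rest of (1) follows from the exact sequence
\[
H_q(N,\partial N)\xrightarrow{\ \text{variation}\ }H_q(N)\to H_q(\hat N)\to H_{q-1}(N,\partial N),
\]
since $H_q(N,\partial N)=0$ for $q\le1$.

For (2), pass to the infinite cyclic cover of $N$, with deck transformation $\rho$. Let $\Delta$ be a normal disk of a lift of $S$. The lifts of the two arcs join that sphere to consecutive lifts $\tilde S'$ and $\rho\tilde S'$ of $S'$. By \eqref{eqn_barbell}, the lift of $f^k$ changes $\Delta$ by a cycle homologous to $k(\rho-1)\tilde S'$. So $\Delta\times[0,1]$, together with a chain in the page $t=0$, is a $3$-chain in the infinite cyclic cover of $\hat N$ with boundary $\pm k(\rho-1)\tilde S'$. Its image in $\hat N$ is therefore a cycle $z$ with $\lambda\cap[z]=\pm k[S']$. In the page $t=1/2$, the cycle $z$ meets $S$ once and misses $S'$, so it is Poincar\'e dual to $\pm\sigma$. Hence $\int_{\hat N}\lambda\sigma\sigma'=\pm\langle\sigma',\lambda\cap[z]\rangle=\pm k$.
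\end{proof}

We extend $f$ over $S^4$ by the identity.

\begin{proof}[Proof of Proposition \ref{prop_example}(1)]
Let $f^\dagger$ be the product of seven copies of $f$, supported in the lifts of $N$ to $Y^\dagger$. Fix one lift of $N$, and mark the corresponding lifts of $O,S,S',\alpha,c$ by a dagger. Both entries of \eqref{eqn_commutator} lift to loops. Since $\lk(\gamma,L)=1$, the first lifts to a meridian of a lift of $S$ other than $S^\dagger$. It is therefore null-homotopic in the complement of $\nu^\dagger\cup S^\dagger\cup S'^\dagger$, and so is $c^\dagger$.

Homotopic arcs in a $4$-manifold are isotopic. So an ambient isotopy fixing $\nu^\dagger$ and $S^\dagger\cup\alpha^\dagger\cup S'^\dagger$ moves $c^\dagger$ into $O^\dagger$. It follows that this lift of $N$ lies in a ball disjoint from $\nu^\dagger$. By the Alexander trick, each of the seven factors of $f^\dagger$ is topologically isotopic to the identity relative to $\nu^\dagger$.
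\end{proof}

\begin{remark}
The map $f$ is supported in a $1$-handlebody in $X$, namely a neighborhood of $O\cup c$. This handlebody is aspherical and is built from its boundary using cells of dimensions $3$ and $4$. So $f$ is homotopic to the identity, and our spheres $\Sigma_i$ are mutually homotopic in $X$. When a component is topologically knotted, the spheres of \cite{LXZ} are pairwise non-homotopic.
\end{remark}

\section{The computation}
\label{sec_computation}

This section proves Proposition \ref{prop_example}(2). We construct the classes of Definition \ref{defn_essential} as differential forms, which reduces the problem to a triple linking number.

Use the notation of Section \ref{sec_obstruction} for $(S^4,\nu)$. Fix $k\neq0$, and let $g$ be the lift of $f^k$ to $M$. It is supported in the lifts $N_i=\tau^iN_0$ of $N$, where $i\in\mathbb{Z}/7$. Let $S_i,S_i',c_i\subset N_i$ be the lifts of $S,S',c$. By \eqref{eqn_commutator}, we have:
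\begin{itemize}
\item[$(*)$] The loop $c_i$ bounds a singular punctured torus $T_i$ in $E$ that misses all fourteen spheres, and whose two standard generators are meridians of $S_{i+2}$ and $S'_{i+3}$.
\end{itemize}
In particular, no $c_i$ has nonzero linking number with any of these spheres.

Let $W$ be the real oriented blow-up of $(V\times V)\setminus(\partial V\times\partial V)$ along the diagonal, with points written $(x,y)$. By Lemma \ref{lem_conf}, $H^3(W)$ is generated by the \emph{linking class}, which has integral $1$ as $y$ runs over a small sphere about $x$. This class is invariant under the finite group $G$ generated by $(x,y)\mapsto(y,x)$ and $\tau\times\tau$.

On a part of a mapping torus where the monodromy is the identity, we call a form \emph{static} if it is pulled back from the fiber. Fix a smooth function $\chi(t)$ equal to $0$ near $t=0$ and to $1$ near $t=1$.

\begin{Lemma}
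\label{lem_form}
There is a closed $G$-invariant $3$-form $\omega$ on $W_g$ that represents the linking class on the fiber and satisfies the following.
\begin{enumerate}
\item[(a)] Near the set where neither $x$ nor $y$ lies in $\bigcup\mathring N_i$, it is static.
\item[(b)] Near the set where $x\in N_i$ and $y\in N_j$ with $i\neq j$, it is zero.
\item[(c)] Near the set where $y\in\partial V$, it is the pullback under $y$ of a form on a collar of $\partial V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By $(*)$, the linking class vanishes on $N_i\times N_j$ for $i\neq j$. On $\mathring V\times\partial V$ it is pulled back from $\partial V$. These sets and $\partial V\times\mathring V$ are closed and disjoint in $W$. So the class has a representative $\kappa$ satisfying (b), (c), and the mirror image of (c). By averaging, we make $\kappa$ invariant under $G$.

Let $F\subset W$ be the union of the sets in (a), (b), (c) and their mirror images. The form $g^*\kappa-\kappa$ has compact support in $W\setminus F$. We claim that it equals $d\beta$ for some $\beta$ with compact support in $W\setminus F$. After averaging $\beta$ over $G$, the form $\omega=\kappa+d(\chi(t)\beta)$ then has all the required properties.

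Let $Z_i$ be the complement in $\mathring V$ of $\mathring N_i\cup\bigcup_{j\neq i}N_j$. The space $W\setminus F$ is the disjoint union of seven open sets. The $i$th consists of the closed subsets $\mathring N_i\times Z_i$ and $Z_i\times\mathring N_i$, together with the blow-up $\Omega_i$ of $\mathring N_i\times\mathring N_i$. By duality,
\[
H^3_c(\Omega_i)\cong H_5(N\times N,\text{diagonal})=0,
\]
because $N$ retracts to a $2$-complex. By the exact sequence in compactly supported cohomology and by symmetry, it suffices to show that $g^*\kappa-\kappa$ is zero in $H^3_c(\mathring N_i\times Z_i)$.

By the K\"unneth formula, we only need to integrate it over products $z\times\zeta$. Here $z$ is a relative cycle of $(N_i,\partial N_i)$, and $\zeta$ is a chain in $V\setminus(N_i\cup\bigcup_{j}\mathring N_j)$ with boundary in $\partial V\cup\bigcup_{j\neq i}\partial N_j$. Since the variation is zero, $g(z)-z=\partial w$ for a chain $w$ in $N_i$. Then
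\[
\int_{z\times\zeta}(g^*\kappa-\kappa)=\int_{\partial w\times\zeta}\kappa=\pm\int_{w\times\partial\zeta}\kappa=0
\]
by (b) and (c), since $\dim w>0$.
\end{proof}

On $C_g$, write $\omega_{ij}=\omega(x_i,x_j)$, and define the $5$-form
\[
\eta=\int_{y\in V}\omega(x_1,y)\,\omega(x_2,y)\,\omega(x_3,y).
\]
The integral is along the fiber of a smooth bundle over $C_g$, whose fiber is the compact manifold obtained by blowing up $V$ at $x_1,x_2,x_3$. We parametrize $D$ as the smooth double of $E$, in such a way that $D\to C$ is a smooth map.

\begin{Lemma}
\label{lem_criterion}
If $\int_{D_g}\eta\neq0$, then $f^k$ is essential.
\end{Lemma}

\begin{proof}
Apply Stokes' theorem along the fiber. By (c), $\partial V$ contributes nothing. On the boundary sphere at $x_1$, the first factor integrates to $1$ and the others are $\omega_{12}$ and $\omega_{13}$. The other two spheres are similar, so we get Arnold's relation
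\[
\pm d\eta=\omega_{12}\omega_{13}+\omega_{23}\omega_{12}+\omega_{13}\omega_{23}=uv,
\qquad u=\omega_{12}-\omega_{23},\quad v=\omega_{13}-\omega_{23}.
\]
A linear substitution of determinant $1$ in $u,v$ does not change $uv$. Since $H^3(D)=\mathbb{R}$, we may thus assume that $u=d\xi_0$ on the fiber $D$.

The manifold $D$ contains fourteen copies of $N$. By (a) and (b), the forms $u,v$ on $D_g$ are zero on these copies and static elsewhere. So $\xi_0$ is closed on each copy. As the variation is zero, $g^*\xi_0-\xi_0=d\xi_1$ with $\xi_1$ supported in the interiors of the copies. Then $\xi=\xi_0+d(\chi(t)\xi_1)$ is a form on $D_g$ with $d\xi=u$, and it is static outside the copies of $N$.

The pair $(u,\xi)$ defines a class in $H^3(C_g,D_g)$. It vanishes on $\delta\times S^1$, where $u$ and $\xi$ are static. Its product with $[v]$ is represented by $(uv,\xi v)$. The $5$-form $\xi v$ is zero, since it vanishes on the copies of $N$ and is elsewhere pulled back from the $4$-manifold $D$. So the product is $(\pm d\eta,0)$, which up to sign is the image of $[\eta|_{D_g}]$ under the connecting map
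\[
H^5(D_g)\to H^6(C_g,D_g).
\]
This image maps to zero in $H^6(C_g)$. The connecting map is injective, since $H^4(C)=H^5(C)=0$ gives $H^5(C_g)=0$.
\end{proof}

The next lemma completes the proof of Proposition \ref{prop_example}(2), and hence of Theorem \ref{thm_main}.

\begin{Lemma}
\label{lem_integral}
$\int_{D_g}\eta=\pm7k$.
\end{Lemma}

\begin{proof}
We first localize the integral. Enlarge the $N_i$ slightly and equivariantly to sets $N_i^+$ for which (b) still holds, and put $P=V\setminus\bigcup\mathring N_i^+$. By (a), the restriction of $\omega$ to $x\in N_0$, $y\in P$ descends to a form on $\hat N\times P$. Let $\omega_j$ be its push-forward under the action of $\tau^j$ on $P$.

By definition, $\int_{D_g}\eta$ is the integral of the $9$-form
\[
\omega(\tau^sx,y)\,\omega(\tau^2x,y)\,\omega(\tau^3x,y)
\]
over $(D\times V)_g$. Where neither $x$ nor $y$ lies in $\bigcup N_i$, this form is static, hence zero. Where both lie in $\bigcup N_i^+$, it is zero by (b). So one of the two points lies in some $N_i$, and the other lies in $P$. By $G$-invariance,
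\begin{equation}
\label{eqn_three}
\frac17\int_{D_g}\eta=\pm\int_{\hat N\times P}\omega_0\omega_2\omega_3\pm\int_{\hat N\times P}\omega_1\omega_2\omega_3\pm\int_{\hat N\times Q}\omega_{-s}\omega_{-2}\omega_{-3}.
\end{equation}
The first two terms come from $x\in N_0$ with $s=0$ and $s=1$. The third comes from $y\in N_0$. In it, $Q=\{(x,s)\in D: x\in P\}$, and $\omega_{-s}$ is the pullback of $\omega_0$ under $(x,s)\mapsto\tau^sx$.

Next we separate the variables. Let $\theta$ be the restriction of $\omega_0$ to $\{\mathrm{pt}\}\times P$, and let $\partial'P=\partial P\setminus\partial N_0^+$. By (b) and (c), $\omega_0-\theta$ vanishes near $\hat N\times\partial'P$. Since $P$ is connected, $H^0(P,\partial'P)=0$. So the K\"unneth formula and Lemma \ref{lem_model}(1) give
\begin{equation}
\label{eqn_kunneth}
\omega_0=\theta+\lambda\,\ell+\sigma\,a+\sigma'a'+d\epsilon .
\end{equation}
Here $\lambda,\sigma,\sigma'$ are closed forms representing the classes of the same names, and $\ell,a,a'$ are closed forms on $P$ of degrees $2,1,1$. The forms $\ell,a,a',\epsilon$ vanish near $\partial'P$. Because $\nu\cap V$ is simply connected, we may also arrange that $a,a'$ vanish on it. Integrating \eqref{eqn_kunneth} over $c,S,S'$ shows that $\ell,a,a'$, extended by zero to $V\setminus\mathring N_0^+$, measure linking with $c_0,S_0,S_0'$ up to sign. Let $\ell_j,a_j,a_j'$ be their push-forwards under $\tau^j$.

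Substitute \eqref{eqn_kunneth} into \eqref{eqn_three}. The exact terms contribute nothing, by Stokes' theorem. Indeed, $\epsilon$ vanishes over $\partial V$, and over every other boundary component of $P$ or $Q$, two of the three factors vanish term by term. A remaining term must have degree $5$ on $\hat N$, so it takes $\lambda$ from one factor and $\sigma$ or $\sigma'$ from each of the other two. Such a term vanishes on $\nu\cap V$, so its integral over $Q$ is the difference of two integrals over $P$, with $s=0$ and $s=1$. Thus \eqref{eqn_three} is a linear combination of numbers
\[
\int_P\ell_i\,e_j\,e'_l,\qquad e,e'\in\{a,a'\},
\]
in which $\{i,j,l\}$ is one of the sets
\begin{equation}
\label{eqn_sets}
\{0,2,3\},\qquad\{1,2,3\},\qquad\{0,-2,-3\},\qquad\{-1,-2,-3\}.
\end{equation}

These numbers are triple linking numbers, which we evaluate using $(*)$. The closed form $e_je'_l$ vanishes near all of $\partial P$, so it extends by zero to $V$. In $V\setminus\mathring N_i^+$, the class of $\ell_i$ is Poincar\'e dual to $\pm T_i$. Therefore
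\[
\int_P\ell_i\,e_j\,e'_l=\pm\int_{T_i}e_j\,e'_l .
\]
The torus $T_i$ misses the spheres, and in general position it also misses the one-dimensional parts of the spines of $N_j$ and $N_l$. So we may push it off $N_j^+\cup N_l^+$. Then $e_j$ and $e'_l$ pull back to closed $1$-forms on $T_i$ that vanish near its boundary. The integral of their product is the determinant of their periods on the two generators. By $(*)$, this is $\pm1$ if $\{e_j,e'_l\}=\{a_{i+2},a'_{i+3}\}$, and is zero otherwise.

So a term survives only if its index set is $\{i,i+2,i+3\}$. In $\mathbb{Z}/7$, the four sets in \eqref{eqn_sets} have cyclic sequences of gaps $(2,1,4)$, $(1,1,5)$, $(4,1,2)$ and $(1,1,5)$. Only the first has the required form, and only with $i=0$. Exactly one term remains, and Lemma \ref{lem_model}(2) gives
\[
\frac17\int_{D_g}\eta=\pm\int_{\hat N}\lambda\sigma\sigma'\cdot\int_P\ell_0\,a_2\,a_3'=\pm k.\qedhere
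\]
\end{proof}

\end{document}
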